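\documentclass[aps,prc,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\ad}{\mathop{\mathrm{ad}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Multiplicity distributions in p+p, p+A and A+A collisions to all orders in the color charge density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the gluon multiplicity distribution of the IP-Glasma model at fixed collision geometry, treating the color charges of both nuclei to all orders. To leading order in $\ln(Q_s/m)$, with $m$ the infrared regulator, color charge fluctuations act as a gamma distributed local rescaling of $Q_s^2$. Provided that gluon production is local on the scale $1/Q_s$, every cumulant of the momentum integrated multiplicity then follows from the mean yield. Equal density profiles give a negative binomial distribution with $k=N_c(N_c^2-1)\int\ud^2x\,g^4\mu^2/8\pi^2$, which contains no free constant. For semi-hard gluons in p+p and p+A collisions we go beyond logarithmic accuracy. We obtain the second and third cumulants in closed form, a bound on all moments, and the exact slope of the exponential tail. Saturation narrows the center of the distribution but leaves this slope unchanged.
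\end{abstract}

\maketitle

\section{Introduction}

The probability $P_n$ to produce $n$ particles is among the simplest things to measure in a hadronic collision and among the hardest to calculate. In the Color Glass Condensate (CGC) the problem is at least well posed. Random color charges \cite{MV} generate classical fields, which collide and evolve according to the Yang-Mills equations \cite{KMW}. If $N$ is the classical yield per unit rapidity in one event, then at leading order in $\alpha_s$ the factorial moments of $P_n$ are the ordinary moments of $N$ \cite{GLM}. A gamma distribution of $N$ thus corresponds to a negative binomial distribution (NBD) of $n$.

Gelis, Lappi and McLerran \cite{GLM} found such an NBD by expanding to lowest order in both sources. Their cumulants have power infrared divergences, which they cut off by hand at the saturation scale $Q_s$. This leaves an undetermined constant $\zeta$ in the width parameter
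\begin{equation}\label{eq:GLM}
k=\zeta\,\frac{(N_c^2-1)Q_s^2S_\perp}{2\pi}\,,
\end{equation}
where $S_\perp$ is the overlap area. The constant has been fitted to data \cite{TV} and studied on the lattice \cite{LSV,STV12}, and the lowest order derivation remains the one in use \cite{SRV}. Kovner and Skokov \cite{KS} treated one nucleus as dense and kept the other dilute. Their $q$-th cumulant carries a factor $(q-2)!$ instead of $(q-1)!$, a difference that they traced to the infrared prescription. Dumitru and Skokov \cite{DS} obtained the distribution of the gluon number analytically for fields linear in the charges. At all orders in both densities, the two-point function of the initial energy density is known \cite{AGM,GGLMO}. We know of no such result for higher cumulants, or for the distribution after Yang-Mills evolution.

Schenke, Tribedy and Venugopalan \cite{STV} computed $P_n$ numerically in the IP-Glasma model for small and large systems. Their p+p distribution was too narrow, and they widened it by smearing the color charge density. Log-normal fluctuations of $Q_s^2$ \cite{MT} have since become standard. Current simulations overshoot the data above about four times the mean multiplicity, possibly because the log-normal tail is too heavy \cite{FHS}. It is therefore useful to know what distribution the color charges produce by themselves.

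Here we calculate it. Our main result, Eq.\,(\ref{eq:main}), gives all cumulants of the momentum integrated multiplicity in a collision of two dense nuclei, in terms of the mean yield. It shows when the NBD survives the nonlinear dynamics, and it fixes $\zeta$. We also prove two statements about rare events, Eqs.\,(\ref{eq:bound}) and (\ref{eq:slope}), which hold at any density.

These results differ in status. Equation (\ref{eq:main}) is a leading logarithmic calculation by the method of regions. It rests on one locality assumption, and we do not bound its remainder rigorously. Equations (\ref{eq:K2}), (\ref{eq:K3}), (\ref{eq:bound}) and (\ref{eq:slope}) are exact for the gluon number in the incoming fields, which determines the semi-hard yield up to power corrections. We report no simulations and no fits to data.

Section \ref{sec:fields} gives the exact correlators of the incoming fields. Nucleus-nucleus collisions are treated in Section \ref{sec:AA}, and proton-proton and proton-nucleus collisions in Sections \ref{sec:pp} and \ref{sec:pA}. We conclude in Section \ref{sec:conc}. Two longer calculations are placed in appendices.

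\section{Fluctuations of the incoming gluon fields}\label{sec:fields}

We use the model of Ref.\,\cite{STV} at fixed coupling, impact parameter and nucleon positions. Each nucleus has Gaussian color charges of variance $g^2\mu^2(x)$, where $x$ is the transverse position. We take the number $N_y$ of longitudinal slices to infinity and label depth in the nucleus by $t\in[0,1]$. The Wilson line then performs a Brownian motion,\footnote{This viewpoint is familiar from small $x$ evolution \cite{BIW}, where rapidity plays the role of $t$.}
\begin{equation}
\ud V_t=V_t\circ\ud\Lambda_t\,,\qquad
\Lambda_t(x)=\sum_\alpha\phi_\alpha(x)B^\alpha_t\,,
\end{equation}
with $V_0=1$ and $\circ$ the Stratonovich product. The $B^\alpha$ are independent standard Brownian motions in the Lie algebra, whose dimension is $D=N_c^2-1$. We use an orthonormal basis with $[e_a,e_b]=f_{abc}e_c$. The mode functions satisfy
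\begin{align}
G(x,y)&\equiv\sum_\alpha\phi_\alpha(x)\phi_\alpha(y)\notag\\
&=\int\ud^2z\,g^4\mu^2(z)\Delta(x-z)\Delta(y-z)\,,
\end{align}
where $\Delta=(-\nabla^2+m^2)^{-1}$. In a periodic box with a momentum cutoff $q_{\max}$ on $\Delta$, there are finitely many smooth modes. Our exact statements refer to this setting, for any profile $\mu(x)$. We will need
\begin{align}
C_{ij}(x,y)&=\partial^x_i\partial^y_jG(x,y)\,,\\
\Gamma(x,y)&=\tfrac{N_c}{2}\left[G(x,x)+G(y,y)-2G(x,y)\right].
\end{align}

The Weizs\"acker-Williams field, with a factor of $g$ absorbed, is $\A_i=\partial_iV\,V^{-1}$. We also define $a_i=V^{-1}\partial_iV$, so that $\A_i=Wa_i$ with $W$ the adjoint Wilson line. In It\^o form,
\begin{align}
\ud\A_i&=W\,\partial_i\ud\Lambda\,,\label{eq:dA}\\
\ud a_i&=\partial_i\ud\Lambda+[a_i,\ud\Lambda]-\tfrac{N_c}{2}G(x,x)\,a_i\,\ud t\,.\label{eq:da}
\end{align}
No drift appears in Eq.\,(\ref{eq:dA}) because $[e_a,e_a]=0$. Since $W$ is orthogonal, $\A_i$ at any one point is itself a Brownian motion. The local gluon density $O(x)=\A_i\cdot\A_i=a_i\cdot a_i$ obeys
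\begin{equation}\label{eq:dO}
\ud O(x)=D\,C_{ii}(x,x)\,\ud t+2a_i\cdot\partial_i\ud\Lambda\,.
\end{equation}
Its fluctuation is therefore a martingale.

Let $K_q(x_1,\dots,x_q)$ be the connected correlator of $q$ factors $O$ at $t=1$. Equation (\ref{eq:da}) gives the known evolution \cite{JKMW} of $P_{ij}=\la a_i(x)\cdot a_j(y)\ra$, namely $\dot P_{ij}=DC_{ij}-\Gamma P_{ij}$. Equation (\ref{eq:dO}) gives $\dot K_2=4C_{ij}P_{ij}$. Hence
\begin{equation}\label{eq:K2}
K_2=4D\,C_{ij}C_{ij}\,I(\Gamma)\,,\quad
I(\Gamma)=\frac{\Gamma-1+e^{-\Gamma}}{\Gamma^2}\,.
\end{equation}
This structure also appears in the energy density correlator of Refs.\,\cite{AGM,GGLMO}.

The hierarchy closes at the next order as well. Write $C^{12}=C(x_1,x_2)$ and $\Gamma_3=\Gamma(x_1,x_2)$, and define
\begin{equation}
v^{(3)}_{ijk}=C^{12}_{ij}\beta^{(3)}_k\,,\quad
\beta^{(3)}_k=\partial^{x_3}_k\left[G(x_1,x_3)-G(x_2,x_3)\right].
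\end{equation}
Other labels follow by cyclic permutation, with the indices $i,j,k$ staying attached to the points $1,2,3$. In Appendix \ref{app:K3} we show that
\begin{align}
K_3={}&16D\,\tr(C^{12}C^{23}C^{31})\sum_{p<p'}I(\Gamma_p,\Gamma_{p'})\notag\\
&-8DN_c\sum_{p,p'}v^{(p)}\!\cdot v^{(p')}\,I(\Gamma_p,\bar\Gamma,\Gamma_{p'})\,,\label{eq:K3}
\end{align}
where $\bar\Gamma=(\Gamma_1+\Gamma_2+\Gamma_3)/2$ and
\begin{equation}
I(\gamma_1,\gamma_2,\dots)=\!\!\int\limits_{t_j\ge0,\ \sum t_j\le1}\!\!\!\prod_j\ud t_j\,
\Big(1-\sum_jt_j\Big)e^{-\sum_j\gamma_jt_j}.
\end{equation}
At low density, Eq.\,(\ref{eq:K3}) reduces to the Gaussian result $8D\tr(C^{12}C^{23}C^{31})$.

\section{Multiplicity distributions in nucleus-nucleus collisions}\label{sec:AA}

We write the yield as $N=\int\ud^2x\,\cN(x)$. We assume that the color singlet density $\cN(x)$ depends on the incoming fields only within a distance of order $1/Q_s$ of $x$.\footnote{For any gauge invariant density measured at $\tau\sim1/Q_s$, such as the energy density or an entropy density computed from it, this follows from causality. For the Coulomb gauge count of Ref.\,\cite{STV} it is an assumption, because gauge fixing and the count of gluons with $p_T\ll Q_s$ are not strictly local.} The dependence may be arbitrarily nonlinear.

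We let the density grow at fixed $m$ and fixed shape of the smooth profiles. At short distances $r=|x-y|$,
\begin{equation}\label{eq:short}
C_{ij}\simeq\kappa u\,\delta_{ij}\,,\qquad
\Gamma\simeq\tfrac12N_c\kappa u\,r^2\,,
\end{equation}
with $\kappa=g^4\mu^2/4\pi$ and $u=\ln(1/mr)$. Defining $Q_s$ by $\Gamma=1$ at $r=2/Q_s$, we have
\begin{equation}
Q_s^2\simeq2N_c\kappa\ell\,,\qquad\ell=\ln(Q_s/m)\,.
\end{equation}
We keep the highest power of $\ell$ in each cumulant. Differences in $\ell$ between points, or between the nuclei, are subleading.

We first identify what a local quantity depends on. Near $x$, the field is determined by $U_t(\xi)=V_t(x+\xi)V_t^{-1}(x)$, which obeys
\begin{align}
\ud U&=U\circ W(x)\left[\ud\Lambda(x+\xi)-\ud\Lambda(x)\right]\notag\\
&\simeq U\circ\xi_i\,\ud\A_i(x)\,.\label{eq:dU}
\end{align}
In the second line, $\A$ contains the modes softer than $1/|\xi|$. The part kept has variance $\kappa u\xi^2$, and the part dropped has variance of order $\kappa\xi^2$. A quantity measured in a region of size $r$ is therefore a functional of one Brownian path $\A(x)$. Its mean depends on the nucleus only through the covariance $\sigma_{ij}=\sigma\delta_{ij}$ of that path, with $\sigma=\kappa u$.

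We next correlate $q$ such regions, at separations $R\gg r\gtrsim1/Q_s$. The matrices $V_t(x_j)$ perform a nondegenerate Brownian motion on $SU(N_c)^q$. They forget their relative orientation over a depth $1/\Gamma(R)\ll1$. After this transient, the noises $\ud\A(x_j)/\ud t$ are stationary and have a short memory. Their joint distribution is also invariant under a \emph{separate} color rotation at each point.

We expand the product of the local quantities in the cumulants of these noises \cite{vK}. The power counting is as follows.

(i) By color invariance, a cumulant has at least two legs at each point that it touches.

(ii) Over one memory time, a leg accumulates a field $[\kappa u/\Gamma(R)]^{1/2}\sim1/R$. There are $\Gamma(R)$ memory times, so a cumulant with $p$ legs is of order $\kappa uR^{2-p}$. If it touches $j$ points, it falls at least as fast as $R^{-2(j-1)}$.

(iii) A connected graph on $q$ points has $\sum(j-1)\ge q-1$, with equality only for trees. It therefore falls at least as fast as $R^{-2(q-1)}$. Only this limiting power yields $q-1$ logarithms when the relative positions are integrated.

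(iv) In the transient, single legs are allowed, but each point involved still needs two legs in total. The factor $\Gamma(R)$ is absent. Joining $j$ points in this way costs $R^{-2j}$ and is power suppressed.

The leading logarithms thus come from trees with exactly two legs at each attachment. Two legs in a color singlet act on a local quantity as $\delta/\delta\sigma_{ij}(t)$. Their ordering is immaterial, because $[e_a,e_a]=0$. Only the isotropic part survives the angular integration over the distant points. The response to it is independent of $t$, since Eq.\,(\ref{eq:dU}) is invariant under reparametrizations of $t$. Finally, a noise cumulant with two legs at each of $j$ points, integrated over depth, is just $K_j$.

We arrive at a simple rule. \emph{Distant points affect a local quantity by replacing $\sigma$ with $O/2D$, where $O$ has the correlators $K_j$ and only tree graphs are kept.}

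The rule also determines the $K_j$ themselves. Take as the local quantity the pair $O(x)O(y)$, with $\Gamma(r)\gg1$ and all other points far away. By Eq.\,(\ref{eq:K2}), its connected mean is
\begin{equation}\label{eq:lin}
\frac{4D\cdot2\sigma^2}{N_c\sigma r^2/2}=\frac{16D\sigma}{N_cr^2}\,.
\end{equation}
Both the numerator and the rate of color decoherence in the denominator respond to the distant points, and the ratio is linear in $\sigma$. Inside connected correlators we may therefore substitute
\begin{equation}\label{eq:OPE}
O(x)\,O(y)\to\frac{8}{N_cr^2}\,O(x)\,.
\end{equation}
The $O$ on the right is resolved at the scale $r$ and has mean $2D\kappa u$.

The exact Eq.\,(\ref{eq:K3}) tests this substitution. Let $r=|x_1-x_2|\ll R=|x_1-x_3|$ and $u'=\ln(1/mR)$. For large arguments, $I$ tends to the inverse of their product. Also, $\beta^{(3)}\simeq\kappa u'(x_1-x_2)$, and the term $p=p'=3$ dominates the second line. The two lines give
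\begin{equation}
K_3\simeq(256-128)\,\frac{D\kappa u'}{N_c^2r^2R^2}
=\frac{8}{N_cr^2}\,\frac{8}{N_cR^2}\,2D\kappa u'\,.
\end{equation}
This is Eq.\,(\ref{eq:OPE}) applied twice.

We can now sum the logarithms. Regions in which two hierarchical separations are comparable lose a logarithm, so the separations may be taken strongly ordered. Let $F(J,u)$ be the cumulant generating function of $\int\ud^2x\,O$ per unit area, with all distances restricted to exceed $e^{-u}/m$. Increasing $u$ raises the mean by $2D\kappa\,\ud u$. It also admits configurations whose closest pair lies in a ring of area $2\pi r^2\ud u$. That pair carries a factor $J^2/2$ and is replaced, according to Eq.\,(\ref{eq:OPE}), by a single insertion $\partial_JF$. Thus
\begin{equation}\label{eq:RG}
\partial_uF=2D\kappa J+\frac{8\pi}{N_c}J^2\partial_JF\,,\qquad F(J,0)=0\,.
\end{equation}
This is the equation of Feller's branching diffusion \cite{Feller}. It runs until $u=\ell$, where $\Gamma$ reaches one and Eq.\,(\ref{eq:lin}) ceases to hold. Its solution there is
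\begin{equation}\label{eq:gamma}
F=-\nu\ln\left(1-\frac{8\pi\ell}{N_c}J\right),\qquad
\nu=\frac{N_cD}{16\pi^2}\,g^4\mu^2\,.
\end{equation}
These are the cumulants of a gamma distribution with shape parameter $\nu$ per unit area.

It remains to attach the Yang-Mills yield. Let $\bar\cN(Q_A^2,Q_B^2)$ be its mean density for two uniform nuclei. A sum over tree graphs is the stationary value of the action that generates them. The Legendre transform of Eq.\,(\ref{eq:gamma}) is $\nu(z-1-\ln z)$, where $z$ is the ratio of $O$ to its mean.\footnote{This functional form occurs for the linear fields of Refs.\,\cite{DS,KS}, with one variable per momentum mode. Here it describes the nonlinear saturation scale, and its coefficient is proportional to the density.} The two nuclei are independent, so
\begin{align}
\ln\la e^{sN}\ra=\int\ud^2x\;\mathop{\rm ext}_{z_A,z_B}\Big\{&s\,\bar\cN(z_AQ_A^2,z_BQ_B^2)\notag\\
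-\sum_{I=A,B}&\nu_I\,(z_I-1-\ln z_I)\Big\}\,.\label{eq:main}
\end{align}
The stationary point is the one that tends to $z_I=1$ as $s\to0$. Equation (\ref{eq:main}) holds order by order in $s$, with relative corrections that vanish as $\ell\to\infty$. The Yang-Mills evolution enters only through the mean yield. For example, the variance is
\begin{equation}
\la\delta N^2\ra=\sum_{I=A,B}\int\frac{\ud^2x}{\nu_I}
\left(\frac{\partial\bar\cN}{\partial\ln Q_I^2}\right)^2.
\end{equation}

For equal profiles, as in a central collision of smooth identical nuclei, even the form of $\bar\cN$ drops out. It is symmetric in its arguments. Once the yield has stopped changing with $\tau$, it is also homogeneous of degree one, because the classical equations have no scale. The stationary point is then $z_A=z_B=(1-s\bar\cN/2\nu)^{-1}$, and the braces in Eq.\,(\ref{eq:main}) equal $2\nu\ln z_A$. The ratio $\bar\cN/\nu\propto\ell/g^2$ is independent of $x$ at our accuracy. We obtain
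\begin{equation}\label{eq:k}
\la e^{sN}\ra=\Big(1-\frac{s\bar N}{k}\Big)^{-k},\quad
k=\frac{N_cD}{8\pi^2}\int\ud^2x\,g^4\mu^2\,.
\end{equation}
All factorial cumulants of $P_n$ are thus those of an NBD. Its parameter depends neither on $m$ nor on the efficiency with which gluons are liberated. For $N_c=3$ it is $k=(3/\pi^2)\int\ud^2x\,(g^2\mu)^2$. In the notation of Eq.\,(\ref{eq:GLM}), with $Q_s$ as defined above,
\begin{equation}
\zeta=\frac{1}{2\ln(Q_s/m)}\,.
\end{equation}
For unequal profiles, Eq.\,(\ref{eq:main}) is in general not an NBD, and it specifies the deviation.

The initial energy density provides a second, independent test. With the logarithms frozen, its mean is $DQ_A^2Q_B^2/2N_cg^2$, and $\la O_I\ra=DQ_I^2/N_c$. Our rule and Eq.\,(\ref{eq:OPE}) predict the covariance
\begin{equation}
\frac{2D\,(Q_A^4Q_B^2+Q_B^4Q_A^2)}{g^4N_c^2\,r^2}
\end{equation}
at large $r$. This agrees, including the coefficient, with the tail found from the four-Wilson-line calculation of Refs.\,\cite{AGM,GGLMO}.

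\section{Multiplicity distributions in proton+proton collisions}\label{sec:pp}

In a proton there is little room between $1/Q_s$ and the size of the system, so results without a large logarithm are needed. They exist for the yield above a cut $p_T>p_0\gg Q_s$, the regime considered in Ref.\,\cite{GLM}. The argument applies equally to nuclei.

We separate soft from hard modes at $Q_s\ll q_{\max}\ll p_0$. The initial longitudinal fields are \cite{KMW}
\begin{equation}
gE=[\A_{A,i},\A_{B,i}]\,,\qquad gB=\epsilon_{ij}[\A_{A,i},\A_{B,j}]\,.
\end{equation}
A hard mode is weak and is formed at $\tau\sim1/p_T$, before the soft field can act on it. Its occupation number is afterwards an adiabatic invariant. Up to powers of $Q_s/p_T$, we may therefore use the free Bessel solutions. With $J_0^2+J_1^2\to2/\pi p_T\tau$ they give
\begin{equation}\label{eq:free}
\frac{\ud N}{\ud^2p}=\frac{|E(p)|^2+|B(p)|^2}{4\pi^3p_T^2}\,.
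\end{equation}

A hard component of $E$ or $B$ comes either from two hard modes, or from a hard mode of one proton and the soft field of the other. By Eq.\,(\ref{eq:dA}), the hard modes of $\A_I$ have the local covariance $\delta^{ab}g^4\mu_I^2\,p_ip_j/p_T^4$, whatever the soft field is. They are numerous and self-average. A soft field $\A_A$ then contributes $N_cg^2\mu_B^2O_A/p_T^2$ per unit area to the numerator of Eq.\,(\ref{eq:free}). Integrating over $p_T>p_0$, we find $N=N_0+X$ in each event, where
\begin{equation}\label{eq:X}
X=\int\ud^2x\,(w_BO_A+w_AO_B)\,,\quad w_I=\frac{N_cg^2\mu_I^2}{4\pi^2p_0^2}\,.
\end{equation}
The term $N_0\ge0$ comes from two hard modes. Its variance is smaller than that of $X$ by $Q_s^2/q_{\max}^2$, up to logarithms. The mean of $N$ reproduces the perturbative spectrum quoted in Ref.\,\cite{GLM}. The soft fields, however, are now kept to all orders.

Everything that follows is exact for $X$, with any bounded weights $w_I\ge0$. The cumulants are
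\begin{equation}\label{eq:cum}
\la X^q\ra_c=\int K^A_q\prod_{j=1}^qw_B(x_j)\,\ud^2x_j+(A\leftrightarrow B)\,,
\end{equation}
so Eqs.\,(\ref{eq:K2}) and (\ref{eq:K3}) give the variance and skewness for any geometry. They need no cutoff at $Q_s$. Since $I(\Gamma)$ decreases, scaling up the density always reduces the relative variance.

To bound the whole distribution, we introduce the matrix
\begin{equation}
M^A_{\alpha\beta}=\int\ud^2x\,w_B\,\partial_i\phi^A_\alpha\,\partial_i\phi^A_\beta\,,
\end{equation}
define $M^B$ likewise, and set $M=M^A\oplus M^B$. Let $\lambda$ be the largest eigenvalue of $M$. By Eq.\,(\ref{eq:dO}), $X_t$ has the constant drift $\bar X=D\tr M$. Its quadratic variation grows at the rate
\begin{equation}
4\sum_\alpha\Big|\int\ud^2x\,w\,a_i\,\partial_i\phi_\alpha\Big|^2\le4\lambda X_t\,,
\end{equation}
where the sum covers the modes of both protons. The inequality holds because the map from mode amplitudes to $\sqrt w\,\partial_i\Lambda$, and hence its transpose, has norm $\sqrt\lambda$. It\^o's formula now gives
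\begin{equation}
\frac{\ud}{\ud t}\la X_t^q\ra\le q\left[\bar X+2\lambda(q-1)\right]\la X_t^{q-1}\ra\,.
\end{equation}
Starting from $X_0=0$, induction on $q$ yields
\begin{equation}\label{eq:bound}
\la X^q\ra\le\bar X^q\prod_{j=0}^{q-1}\Big(1+\frac{j}{k_*}\Big)\,,\qquad
k_*=\frac{D\tr M}{2\lambda}\,.
\end{equation}
The right side is the $q$-th factorial moment of an NBD with parameter $k_*$. Summing the series gives $\la e^{sX}\ra\le(1-2\lambda s)^{-k_*}$ for $0\le s<1/2\lambda$. Markov's inequality, optimized over $s$, then gives for $z>1$
\begin{equation}\label{eq:chernoff}
P(X>z\bar X)\le\left(z\,e^{1-z}\right)^{k_*}.
\end{equation}
Adding the constant $N_0$ only strengthens this bound.

For two identical protons at any impact parameter, $M^A$ and $M^B$ have the same spectrum. Hence $k_*\ge D=8$. The probability to exceed five times the mean at that impact parameter is then below $5\times10^{-9}$. This is true for every value of $m$ and of $Q_s/g^2\mu$, and for every shape of the rotationally symmetric proton profile. For the semi-hard yield, the narrowness observed in Ref.\,\cite{STV} is therefore not a matter of tuning. A wider distribution must come from the geometry or from an additional source of fluctuations.

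The exponent in Eq.\,(\ref{eq:chernoff}) is sharp. In Appendix \ref{app:tail} we prove that, at every density,
\begin{equation}\label{eq:slope}
\lim_{z\to\infty}\frac1z\ln P(X>z\bar X)=-k_*\,.
\end{equation}
The linearized theory, where $\la e^{sX}\ra=\det(1-2sM)^{-D/2}$, has the same slope. The reason is that a large $X$ can be produced by charges aligned in color throughout the depth of the proton. Such charges commute and do not saturate. In particular, Gaussian color charges cannot generate a log-normal tail for $X$. Equations (\ref{eq:chernoff}) and (\ref{eq:slope}) carry over to the yield as long as the fields in the selected events remain small compared with $p_0$.

\section{Multiplicity distributions in proton+nucleus collisions}\label{sec:pA}

When the nucleus is much denser than the proton, $Q_p\ll Q_A$, only $p_0\gg Q_p$ is required. The cut may then lie well below $Q_A$, the typical momentum of the produced gluons.

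We transform to the gauge in which the field of the nucleus vanishes after the collision, as in Ref.\,\cite{DM}. Up to a sign, $gE=(\partial_iW_A^T)\A_{p,i}$ and $gB=\epsilon_{ij}(\partial_iW_A^T)\A_{p,j}$. The remaining interactions of hard modes are suppressed by powers of $\A_p/p_0$, so Eq.\,(\ref{eq:free}) applies. For soft $\A_p$, its numerator is $p_T^2|(W_A^T\A_p)(p)|^2/g^2$. Averaging over the fine structure of the nucleus gives
\begin{equation}
X=\int\ud^2x\,w\,O_p\,,\qquad w(x)=\frac{\Pi(x)}{\pi g^2}\,.
\end{equation}
Here $\Pi(x)$ is the probability that a gluon crossing the nucleus at $x$ acquires $p_T>p_0$. It tends to one for $p_0\ll Q_A$. For $p_0\gg Q_A$ it tends to $N_c\kappa_A/p_0^2$, in agreement with Eq.\,(\ref{eq:X}). Fluctuations of the nuclear charges are suppressed by $Q_p^2/\min(p_0,Q_A)^2$. Equations (\ref{eq:cum})--(\ref{eq:slope}) hold with $M$ built from the proton alone, so that $k_*\ge D/2$.

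Linearizing $\A_p$ returns the leading determinant of Ref.\,\cite{KS}. For a uniform dense projectile, Eq.\,(\ref{eq:gamma}) gives instead
\begin{equation}\label{eq:dense}
\la X^q\ra_c\simeq(q-1)!\,\nu S_\perp\left(\frac{8\pi\ell w}{N_c}\right)^q,\qquad q\ge2\,.
\end{equation}
The factor $(q-2)!$ of the sharply cut off dilute theory is thus replaced by $(q-1)!$ once the projectile saturates. The mean contains the additional logarithm $\ln(p_0/Q_p)$, so the distribution is a shifted gamma distribution.

The exact variance describes the crossover. For uniform $\mu$, with $q_{\max}\to\infty$ and $\rho=mr$, we have $G=\kappa\rho\,\mathsf K_1(\rho)/m^2$, where $\mathsf K_j$ are modified Bessel functions. Then
\begin{align}
\la\delta X^2\ra={}&\frac{8\pi Dw^2\kappa^2S_\perp}{m^2}\int_0^\infty\!\rho\,\ud\rho\,
\left[\mathsf K_0^2+(\mathsf K_0-\rho\mathsf K_1)^2\right]\notag\\
&\times I\!\left(\frac{N_c\kappa}{m^2}(1-\rho\mathsf K_1)\right).\label{eq:var}
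\end{align}
To expand this at high density, we sharpen the definition of the logarithm to $u=\ln(2/\rho)-\gamma_E$, with $u=\ell$ at $\Gamma=1$. Then
\begin{equation}
\frac{C_{ij}C_{ij}}{\Gamma}=\frac{4\kappa}{N_cr^2}\left[u-\tfrac32+O(1/u)\right].
\end{equation}
Using also $\int_0^LI(\Gamma)\,\ud\Gamma\to\ln L+\gamma_E-1$, we find
\begin{equation}
\la\delta X^2\ra=\frac{16\pi Dw^2\kappa S_\perp}{N_c}\left[\ell^2-(4-\gamma_E)\ell+O(\ln\ell)\right].
\end{equation}
The first term confirms Eq.\,(\ref{eq:dense}). The second shows that the limit is approached slowly. At RHIC and LHC energies, where $\ell$ is between 2 and 3, one should use Eq.\,(\ref{eq:cum}) for the semi-hard yield, and expect sizable corrections to Eq.\,(\ref{eq:k}).

The same example exposes a limitation of NBD fits. For $m^2S_\perp\gg1$ we have $\lambda=wg^4\mu^2/4m^2$, and therefore
\begin{equation}
k_*\simeq\frac{D}{\pi}\,m^2S_\perp\ln\frac{q_{\max}}{m}\,.
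\end{equation}
The width parameter $\bar X^2/\la\delta X^2\ra$ grows like $Q_p^2S_\perp$, up to logarithms, whereas $k_*$ does not grow with density at all. An NBD fitted to the center of the distribution of $X$ thus underestimates its far tail exponentially. This does not conflict with Eq.\,(\ref{eq:dense}), which takes $\ell\to\infty$ at fixed $q$, while the tail probes $q\to\infty$ at fixed $\ell$.

\section{Conclusions}\label{sec:conc}

We have calculated the multiplicity fluctuations that Gaussian color charges generate when neither nucleus is dilute. At leading logarithmic accuracy, and for local gluon production, they amount to gamma distributed fluctuations of $Q_s^2$ with a known shape parameter. For equal profiles this gives the NBD of the Glasma flux tube picture without a cutoff imposed by hand, and with $k$ fixed by Eq.\,(\ref{eq:k}). For the semi-hard yield we found the variance, the skewness and the slope of the tail at arbitrary density, together with a bound on all moments.

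All of these results hold at fixed geometry. A comparison with minimum bias data still requires the averages over impact parameter and nucleon positions performed in Ref.\,\cite{STV}. We have not derived the additional fluctuations that the p+p data call for. Our results determine the baseline to which they must be added.

Existing Yang-Mills codes can test Eq.\,(\ref{eq:k}), and with it the locality assumption, using uniform nuclei at increasing $g^2\mu/m$. The slices must be thin enough to resolve color decoherence at all distances, $N_y\gg N_c\kappa/m^2$. The most useful analytic extensions would be the next-to-leading logarithm in Eq.\,(\ref{eq:main}) and the inclusion of small $x$ evolution.

\appendix

\section{The three-point function}\label{app:K3}

Let $(b,c,d)=b\cdot[c,d]$, which is totally antisymmetric. We need the color sums
\begin{align}
\textstyle\sum_a[b,e_a]\cdot[c,e_a]&=N_c\,b\cdot c\,,\\
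\textstyle\sum_a([b,e_a],[c,e_a],d)&=\tfrac{N_c}{2}(b,c,d)\,.
\end{align}
With $\delta O=O-\la O\ra$ and the points abbreviated by their labels, define
\begin{align}
P^{12}_{ij}&=\la a_i(1)\cdot a_j(2)\ra\,,\\
Z^{12}_{ij}&=\la\delta O(3)\;a_i(1)\cdot a_j(2)\ra\,,\\
T_{ijk}&=\la(a_i(1),a_j(2),a_k(3))\ra\,.
\end{align}
Each $\delta O$ is a martingale, so Eq.\,(\ref{eq:dO}) gives
\begin{equation}\label{eq:K3dot}
\dot K_3=4\sum_{\rm cyc}C^{12}_{ij}Z^{12}_{ij}\,.
\end{equation}
By Eq.\,(\ref{eq:da}), the martingale part of $\ud[a_i(1)\cdot a_j(2)]$ is
\begin{align}
&\partial_i\ud\Lambda(1)\cdot a_j(2)+a_i(1)\cdot\partial_j\ud\Lambda(2)\notag\\
&\qquad+\big(a_i(1),a_j(2),\ud\Lambda(2)-\ud\Lambda(1)\big)\,.
\end{align}
Contracting it with $2a_k(3)\cdot\partial_k\ud\Lambda(3)$, we find
\begin{align}
\dot Z^{12}_{ij}={}&-\Gamma_3Z^{12}_{ij}+2(C^{13}P^{32}+P^{13}C^{32})_{ij}\notag\\
&-2\beta^{(3)}_kT_{ijk}\,.
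\end{align}

Three kinds of contraction enter $\dot T$. Two rotation terms, together with the drifts, give the decay rate
\begin{equation}
\tfrac{N_c}{2}\Big[\sum_pG(x_p,x_p)-\sum_{p<p'}G(x_p,x_{p'})\Big]=\bar\Gamma\,.
\end{equation}
Two gradient terms give zero, because $[e_a,e_a]=0$. The gradient term at point 3, contracted with the rotations at points 1 and 2, gives $N_c\beta^{(3)}_kP^{12}_{ij}$. Hence
\begin{equation}
\dot T_{ijk}=-\bar\Gamma\,T_{ijk}+N_c\sum_{\rm cyc}\beta^{(3)}_kP^{12}_{ij}\,.
\end{equation}
Together with $\dot P^{12}=DC^{12}-\Gamma_3P^{12}$, this is a triangular linear system with vanishing initial data. Integrating along the chains $P\to Z\to K_3$ and $P\to T\to Z\to K_3$ gives the first and second lines of Eq.\,(\ref{eq:K3}).

\section{The slope of the tail}\label{app:tail}

Equation (\ref{eq:chernoff}) supplies the upper bound in Eq.\,(\ref{eq:slope}). For the lower bound it suffices to consider the nucleus to which $\lambda$ belongs. Choose its modes so that $\int w\,(\partial_i\phi_1)^2=\lambda$, and fix a unit color vector $e$.

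We change the measure so as to add a large charge along $e$. A restoring force keeps the remaining noise from rotating this direction. Under the new measure $\mathbb Q$,
\begin{equation}
B^\alpha_t=h\,\delta_{\alpha1}e\,t+Y^\alpha_t\,,\quad
\ud Y^\alpha=-\Omega Y^\alpha\ud t+\ud\tilde B^\alpha\,,
\end{equation}
where the $\tilde B^\alpha$ are standard Brownian motions, $Y_0=0$, $\Omega=h^{3/2}$ and $h\to\infty$. The variables $Y$ have zero mean and are $O(\Omega^{-1/2})$ in every $L^p$ norm. By Girsanov's theorem, the entropy of $\mathbb Q$ relative to the original measure is
\begin{equation}
H=\frac12\int_0^1\!\ud t\sum_\alpha\la|h\delta_{\alpha1}e-\Omega Y^\alpha|^2\ra_{\mathbb Q}=\frac{h^2}{2}+O(\Omega)\,.
\end{equation}

We first show that $W_te\to e$. Fix $x$, and set $y=\sum_\alpha\phi_\alpha(x)Y^\alpha$ and $f=h\phi_1(x)$. The unit vector $b=W^Te$ obeys $\ud b=[b,fe\,\ud t+\circ\,\ud y]$. For $c=e^{\ad y}b$ this becomes
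\begin{equation}\label{eq:dc}
\ud c=f\,[c,e^{\ad y}e]\,\ud t+e^{\ad y}\big[(\mathcal J-1)\circ\ud y,\,b\big]\,,
\end{equation}
where $\mathcal J=\int_0^1e^{-s\ad y}\,\ud s$.

Consider the second term. The restoring force drops out of it, because $(\mathcal J-1)y=0$. Its noise coefficient is $O(|y|)$. Its It\^o correction is also $O(|y|)$, since at $y=0$ it is proportional to $[e_a,e_a]$, and since $\mathcal J$ and $e^{\ad y}$ have bounded derivatives. This term therefore integrates to $O(\Omega^{-1/2})$.

In the first term we expand $e^{\ad y}e=e+[y,e]+O(|y|^2)$ and project on $e$. With errors measured in $L^1$,
\begin{equation}
e\cdot c_t-1=f\!\int_0^t\!L(c)\cdot y\,\ud t'+O(h/\Omega)+O(\Omega^{-1/2})\,,
\end{equation}
where the linear map $L$ is defined by $L(c)\cdot y=(e,c,[y,e])$. We substitute
\begin{equation}
y\,\ud t=\frac1\Omega\Big(\sum_\alpha\phi_\alpha\,\ud\tilde B^\alpha-\ud y\Big)
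\end{equation}
and integrate the $\ud y$ term by parts. The drift of $c$ is $O(h)$ and contributes $O(h^2\Omega^{-3/2})=O(h^{-1/4})$. The boundary, martingale and covariation terms are $O(h/\Omega)$. Since $|c-b|\le O(|y|)$, we conclude that
\begin{equation}
\la|W_te-e|^2\ra_{\mathbb Q}=2\la1-e\cdot b_t\ra_{\mathbb Q}=O(h^{-1/4})\,,
\end{equation}
uniformly in $x$ and $t$.

Equation (\ref{eq:dA}) now reads
\begin{equation}
\A_i=h\,\partial_i\phi_1\int_0^1W_te\,\ud t+\int_0^1W_t\,\partial_i\ud y\,.
\end{equation}
The last term is $O(\Omega^{1/2})=o(h)$ in $L^2$. Hence $\A_i/h\to e\,\partial_i\phi_1$ in mean square. For every $\epsilon>0$, the event $\mathcal E=\{X>(1-\epsilon)\lambda h^2\}$ then has $\mathbb Q(\mathcal E)\to1$.

Relative entropy cannot increase under coarse graining. Applied to $\mathcal E$ and its complement, this gives
\begin{equation}
\ln P(\mathcal E)\ge-\frac{H+\ln2}{\mathbb Q(\mathcal E)}=-\frac{h^2}{2}\,[1+o(1)]\,.
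\end{equation}
Setting $z\bar X=(1-\epsilon)\lambda h^2$, we obtain
\begin{equation}
\liminf_{z\to\infty}\frac1z\ln P(X>z\bar X)\ge-\frac{k_*}{1-\epsilon}\,.
\end{equation}
Letting $\epsilon\to0$ proves Eq.\,(\ref{eq:slope}).

\end{document}
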